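\documentclass[final,3p,times,leqno]{elsarticle}

\usepackage[T5,T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corl}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\K}{\mathbb K}
\newcommand{\ori}{\operatorname{or}}
\newcommand{\EIII}{\mathrm{EIII}}
\newcommand{\EVI}{\mathrm{EVI}}
\newcommand{\EVIII}{\mathrm{EVIII}}

\begin{document}

\begin{frontmatter}

\title{{\bf Wu classes of symmetric spaces and the sharpness of Hoekzema's bound in dimensions 32 and 64}}
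\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed manifold is called $k$-orientable if its Stiefel--Whitney classes $w_i$ vanish for $0<i<2^k$. Hoekzema proved that such a manifold has even Euler characteristic unless $2^{k+1}$ divides its dimension. The four projective planes attain this bound for $k\leq3$, and she asked whether it is attained beyond that range. She singled out dimension $32$, where no candidate was known, and the Rosenfeld planes of dimensions $64$ and $128$, whose orientability was undecided. We show that the bound is attained for $k=4$ and $k=5$. The Grassmannian of quaternionic $2$-planes in $\HH^6$ is a $4$-orientable $32$-manifold of Euler characteristic $15$, and the Rosenfeld plane $(\OO\otimes\HH)P^2$ is a $5$-orientable $64$-manifold of Euler characteristic $63$. This determines, for every $k\leq5$, all dimensions in which a $k$-orientable manifold of odd Euler characteristic exists. The proofs combine a degree-halving map, Dickson invariants, and one Steenrod square evaluated on the kernel of a restriction homomorphism.

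We also show that $(\OO\otimes\OO)P^2$ is $3$-orientable but not $4$-orientable, and we classify the simply connected compact symmetric spaces that are $4$-orientable and have odd Euler characteristic. None is $6$-orientable. Finally, for every $k\geq4$ we determine the unoriented bordism class of a manifold attaining the bound and prove that its cohomology contains a nonzero fourth power in the top degree. In particular, no example of dimension $32$ is $8$-connected. Whether the bound is attained for $k\geq6$ is not decided here.
\end{abstract}

\begin{keyword}
Steenrod algebra; Wu classes; Euler characteristic; higher orientability; Dickson invariants; Rosenfeld planes; Grassmannians; unoriented cobordism

\MSC[2020] 57R20, 57R75, 57T15, 55S10, 53C35
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{s1}

The mod-$2$ Steenrod algebra $\mathscr A$ acts on the cohomology of every space, and on a closed manifold this action is tied to Poincar\'e duality. The operations that land in the top degree are represented by the Wu classes, which in turn determine the Stiefel--Whitney classes. Relations in $\mathscr A$ therefore impose relations on characteristic classes (see, e.g., Massey \cite{Massey}, Brown and Peterson \cite{BP}, Milnor and Stasheff \cite{MS}). The Euler characteristic $\chi$ gives the simplest instance. It is zero in odd dimensions, it is even for an orientable manifold whose dimension is not divisible by $4$, and it is even for a spin manifold whose dimension is not divisible by $8$.

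To state the general pattern, let all manifolds be closed and smooth, and let all cohomology have coefficients in $\F$. A manifold $M$ is \emph{$k$-orientable} if
\[
w_i(M)=0\qquad(0<i<2^k).
\]
Thus $1$-orientable means orientable, and $2$-orientable means that a spin structure exists. We write $\ori(M)$ for the supremum of those $k$ for which $M$ is $k$-orientable.

\begin{thm}[Hoekzema \cite{H1}]\label{thm:H}
If $M$ is $k$-orientable and $\chi(M)$ is odd, then $2^{k+1}$ divides $\dim M$.
\end{thm}

For $k=0,1,2,3$ the bound is attained by $\R P^2$, $\C P^2$, $\HH P^2$ and $\OO P^2$. There is no further projective plane, and Hoekzema \cite{H1,H2} raised the following question.

\begin{ques}\label{ques}
For which $k\geq4$ does a $k$-orientable manifold of odd Euler characteristic exist in every positive dimension divisible by $2^{k+1}$? In particular, is there a $4$-orientable one of dimension $32$?
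\end{ques}

In \cite{H2} she tested the three Rosenfeld planes
\[
\EIII=(\OO\otimes\C)P^2,\qquad \EVI=(\OO\otimes\HH)P^2,\qquad \EVIII=(\OO\otimes\OO)P^2,
\]
which have dimensions $32$, $64$, $128$ and odd Euler characteristics. By machine computation she showed that $\ori(\EIII)=2$, which removed the only candidate in dimension $32$. Using Nakagawa's description of its cohomology \cite{Nakagawa}, she showed that $\ori(\EVI)\geq3$. The next step depended on two undetermined coefficients in Nakagawa's formulas for $Sq^8$. The space $\EVIII$ was left open because its cohomology was not known. Hoekzema, Stehouwer and Vesel\'a \cite[Open Question 2.30]{HSV} later met the same problem in the computation of cut-and-paste groups, and recorded that no $4$-orientable manifold of odd Euler characteristic was known in any dimension.

In this paper we answer Question \ref{ques} for $k=4$ and $k=5$, and we determine the orientability of both remaining Rosenfeld planes.

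Our approach loosely resembles Ph\'uc's work on Singer's algebraic transfer \cite{Phuc}. There, a class is determined by passing to a smaller object along Kameko's degree-halving homomorphism \cite{Kameko} and then solving the linear equations that remain in the kernel. The result is read on manifolds through the equivalence between Steenrod annihilation and the vanishing of Wu numbers. We work with the Wu classes themselves. In dimension $32$, a halving map transports all Wu numbers to an $8$-manifold. (It is the classical halving map, which differs from Kameko's by the absence of a Thom class.) In dimension $64$, we restrict to a flag manifold, where the total Stiefel--Whitney class becomes a sum of Dickson invariants, and we eliminate the kernel by a single $Sq^2$-equation. No machine computation is needed.

\begin{thm}\label{thm:main}
Let $0\leq k\leq5$ and $n>0$. A $k$-orientable $n$-manifold of odd Euler characteristic exists if and only if $2^{k+1}$ divides $n$.
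\end{thm}

Let $B\mathrm{Or}_k\to BO$ be the tangential structure obtained by killing $w_1,w_2,\ldots,w_{2^{k-1}}$. Denote its bordism groups by $\Omega_n^{\mathrm{Or}_k}$ and its controllable cut-and-paste groups by $\mathrm{SKK}_n^{\mathrm{Or}_k}$. Theorem \ref{thm:main} fills in the entries for $k=4,5$ that are marked as unknown in the table of odd-dimensional results in \cite{HSV}.

\begin{corl}\label{cor:skk}
For $k\in\{4,5\}$ and $n$ odd,
\[
\mathrm{SKK}_n^{\mathrm{Or}_k}\cong
\begin{cases}
\Omega_n^{\mathrm{Or}_k},&2^{k+1}\mid n+1,\\
\Omega_n^{\mathrm{Or}_k}\oplus\Z/2,&\text{otherwise}.
\end{cases}
\]
\end{corl}

Since products of $k$-orientable manifolds are $k$-orientable, Theorem \ref{thm:main} reduces to two examples. Write $G_a(\K^n)$ for the Grassmannian of $a$-planes in $\K^n$, where $\K=\R$, $\C$ or $\HH$.

\begin{thm}\label{thm:examples}
One has
\[
\ori\bigl(G_2(\HH^6)\bigr)=4,\qquad \ori(\EVI)=5,\qquad \ori(\EVIII)=3.
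\]
\end{thm}

Table \ref{tab:examples} collects the resulting data.

\begin{table}[ht]
\centering
\caption{Orientability of the projective planes, the Rosenfeld planes and $G_2(\HH^6)$.}
\label{tab:examples}
\small
\begin{tabular}{cccccc}
\toprule
$M$ & $\dim M$ & $\chi(M)$ & $\ori(M)$ & Bound attained & Source\\
\midrule
$\R P^2,\ \C P^2,\ \HH P^2,\ \OO P^2$ & $2,4,8,16$ & $3$ ($1$ for $\R P^2$) & $0,1,2,3$ & yes & \cite{H1}\\
$G_2(\HH^6)$ & $32$ & $15$ & $4$ & yes & Section \ref{s3}\\
$\EIII$ & $32$ & $27$ & $2$ & no & \cite{H2}\\
$\EVI$ & $64$ & $63$ & $5$ & yes & Section \ref{s4}\\
$\EVIII$ & $128$ & $135$ & $3$ & no & Section \ref{s4}\\
\bottomrule
\end{tabular}
\end{table}

The same computations show how far symmetric spaces can go.

\begin{thm}\label{thm:class}
Let $M$ be a simply connected compact symmetric space of positive dimension with $\chi(M)$ odd. Then $M$ is $4$-orientable if and only if each irreducible factor is either $\EVI$ or a Grassmannian $G_a(\HH^n)$ with $n\equiv2\pmod4$ and $\binom na$ odd. It is $5$-orientable if and only if it is a power of $\EVI$. It is never $6$-orientable.
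\end{thm}

The examples also have a common bordism-theoretic description. In Section \ref{s5} we show that a $k$-orientable manifold of dimension $2^{k+1}$ and odd Euler characteristic is cobordant to $(\R P^2)^{2^k}$. For $k\geq4$, we show that it carries a class $z$ of degree $2^{k-1}$ with $z^4\neq0$. So, unlike the first four examples, the later ones cannot have the cohomology of a projective plane.

\begin{rem}\label{rem:open}
We do not answer Question \ref{ques} for $k\geq6$. The first undecided case is a $6$-orientable manifold of dimension $128$. By Theorem \ref{thm:class} it cannot be a simply connected symmetric space, and by Theorem \ref{thm:fourth} it must have a class of degree $32$ whose fourth power is nonzero.
\end{rem}

Section \ref{s2} fixes the conventions and proves three short lemmas. Section \ref{s3} treats Grassmannians and produces the example of dimension $32$. Section \ref{s4} treats the Rosenfeld planes and completes the proofs of the statements above. Section \ref{s5} contains the bordism computation and the obstruction to high connectivity.

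\section{Preliminaries on Wu classes, halving maps, and Dickson invariants}\label{s2}

This section records the three standard tools used below. The first gives an equation satisfied by the lowest nonzero Stiefel--Whitney class. The second moves Wu classes between manifolds of different dimensions. The third evaluates a product of linear factors over an affine space.

For an $n$-manifold $M$, the Wu class $v_i(M)\in H^i(M)$ is characterized by
\begin{equation}\label{eq:wu}
\langle Sq^ia,[M]\rangle=\langle v_i(M)\,a,[M]\rangle\qquad(a\in H^{n-i}(M)).
\end{equation}
One has $w(M)=Sq\,v(M)$ and $\langle w_n(M),[M]\rangle\equiv\chi(M)\pmod 2$; see \cite[\S11]{MS}. Hence the lowest nonzero Wu class of positive degree equals the lowest nonzero Stiefel--Whitney class of positive degree. By the product formula and restriction to the factors,
\begin{equation}\label{eq:product}
\ori(M\times N)=\min\{\ori(M),\ori(N)\}.
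\end{equation}

\begin{lem}\label{lem:first}
Let $\xi$ be a real vector bundle with $w_i(\xi)=0$ for $0<i<m$.
\begin{enumerate}
\item[(a)] If $m$ is not a power of $2$, then $w_m(\xi)=0$.
\item[(b)] If $m$ is a power of $2$ and $m\geq8$, then $Sq^2w_m(\xi)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<i<m$ and $i\leq j$, Wu's formula \cite[Problem 8-A]{MS} reduces to
\[
Sq^iw_j=\binom{j-1}{i}w_{i+j},
\]
because every other term contains one of $w_1,\ldots,w_i$. For (a), write $m=j+i$ with $j$ a power of $2$ and $0<i<j$. The binomial coefficient is odd and $w_j=0$, so $w_m=0$.

For (b), take $i=m/2$ and $j=m/2+2$. Then $j<m$, so $w_j=0$, and the coefficient $m/2+1$ is odd. Thus $w_{m+2}=0$. Taking $i=2$ and $j=m$ now gives $Sq^2w_m=0$.
\end{proof}

The next lemma is the usual degree-halving principle for characteristic classes; compare \cite{BH} and \cite{HHP}.

\begin{lem}\label{lem:halving}
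Let $e=2^c$, and let $M$ and $N$ be connected manifolds with $\dim M=e\dim N$. Suppose that $H^*(M)$ is concentrated in degrees divisible by $e$. Suppose also that there is a ring isomorphism $\kappa:H^*(M)\to H^*(N)$ which divides degrees by $e$ and satisfies $\kappa Sq^{ei}=Sq^i\kappa$ for all $i$. Then
\[
\kappa\,v_{ei}(M)=v_i(N),\qquad \kappa\,w_{ei}(M)=w_i(N),\qquad \ori(M)=\ori(N)+c.
\]
\end{lem}

\begin{proof}
Both top cohomology groups are $\F$, so $\kappa$ preserves evaluation on the fundamental class. For $a\in H^*(M)$ of the complementary degree, \eqref{eq:wu} gives
\[
\langle\kappa(v_{ei}(M))\,\kappa(a),[N]\rangle
=\langle Sq^{ei}a,[M]\rangle
=\langle Sq^i\kappa(a),[N]\rangle
=\langle v_i(N)\,\kappa(a),[N]\rangle .
\]
Poincar\'e duality yields the first identity. The second follows from $w=Sq\,v$. The third follows because $M$ has no cohomology in degrees not divisible by $e$.
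\end{proof}

\begin{lem}\label{lem:dickson}
Let $S$ be a polynomial algebra over $\F$, let $U$ be an $r$-dimensional space of linear forms with $r\geq1$, and let $\ell$ be a linear form. Then $\prod_{u\in U}(1+\ell+u)$ has no nonzero component of polynomial degree $j$ with $0<j<2^{r-1}$.
\end{lem}

\begin{proof}
By Dickson \cite{Dickson},
\[
f(X):=\prod_{u\in U}(X+u)=X^{2^r}+\sum_{i=0}^{r-1}d_iX^{2^i},
\]
where $d_i\in S$ is homogeneous of degree $2^r-2^i$. In particular $f$ is additive, so the product in question is
\[
f(1+\ell)=1+d_{r-1}+\cdots+d_0+f(\ell).
\]
Here $f(\ell)$ is homogeneous of degree $2^r$, and each $d_i$ has degree at least $2^{r-1}$.
\end{proof}

\section{Grassmannians and the example of dimension 32}\label{s3}

We first compute over $\R$ and then apply Lemma \ref{lem:halving}. The low Stiefel--Whitney classes of real Grassmannians are well known (see, e.g., \cite{BK}). We include the calculation for completeness.

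Put $e=\dim_\R\K$, let $\gamma$ be the tautological bundle on $G_a(\K^n)$, and let $u_i=w_{ei}(\gamma)$. By \cite{BH},
\begin{equation}\label{eq:grass}
H^*(G_a(\K^n))=\F[u_1,\ldots,u_a]/(\bar u_{n-a+1},\ldots,\bar u_n),
\qquad \sum_j\bar u_j=(1+u_1+\cdots+u_a)^{-1}.
\end{equation}
Under the splitting principle, the $u_i$ are the elementary symmetric functions of classes $x_1,\ldots,x_a$ of degree $e$ with $Sq\,x_i=x_i+x_i^2$. Therefore $u_i\mapsto u_i$ defines an isomorphism
\[
\kappa:H^*(G_a(\K^n))\longrightarrow H^*(G_a(\R^n))
\]
that satisfies the hypotheses of Lemma \ref{lem:halving}. For $\K=\C$ or $\HH$, the Schubert cells all have even dimension, so $\chi(G_a(\K^n))=\binom na$.

\begin{prop}\label{prop:grass}
Let $1\leq a\leq n/2$ and suppose that $\binom na$ is odd. Then
\[
\ori(G_a(\R^n))=
\begin{cases}
0,&n\text{ odd},\\
1,&n\equiv0\pmod4,\\
2,&n\equiv2\pmod4.
\end{cases}
\]
The values for $G_a(\C^n)$ and $G_a(\HH^n)$ are larger by $1$ and by $2$, respectively.
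\end{prop}

\begin{proof}
The last sentence follows from Lemma \ref{lem:halving}, so let $G=G_a(\R^n)$. The tangent bundle is $\operatorname{Hom}(\gamma,\gamma^\perp)$, whence $TG\oplus(\gamma\otimes\gamma)\cong n\gamma$. It follows that
\begin{equation}\label{eq:wgrass}
w(G)=(1+u_1+\cdots+u_a)^n\,\lambda^{-2},\qquad \lambda=\prod_{i<j}(1+x_i+x_j).
\end{equation}
The components of $\lambda$ in degrees $1$ and $2$ are
\[
\lambda_1=(a-1)u_1,\qquad \lambda_2=\binom{a-1}{2}u_1^2+(a-2)u_2.
\]
By \eqref{eq:grass}, there are no relations among the $u_i$ in degrees at most $n-a$.

If $n$ is odd, then $w_1(G)=u_1\neq0$. Suppose that $n$ is even. Since $\binom na$ is odd, $a$ is even by Lucas' theorem. Thus $2\leq a\leq n-a$, and $w(G)=\zeta^2$ with
\[
\zeta=(1+u_1+\cdots+u_a)^{n/2}\lambda^{-1}.
\]
The components of $\zeta$ in degrees $1$ and $2$ are
\[
\zeta_1=(n/2+1)u_1,\qquad \zeta_2=(n/2)u_2+\varepsilon u_1^2\quad(\varepsilon\in\F).
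\]
If $n\equiv0\pmod4$, then $w_1(G)=0$ and $w_2(G)=u_1^2\neq0$.

If $n\equiv2\pmod4$, then $w_i(G)=0$ for $0<i<4$ and $w_4(G)=u_2^2+\varepsilon u_1^4$. In this case $n\geq6$, so the even number $n-a$ is at least $4$. Hence $w_4(G)\neq0$.
\end{proof}

\begin{corl}\label{cor:32}
The manifold $G_2(\HH^6)$ has dimension $32$, Euler characteristic $15$, and orientability $4$. Explicitly, with $|u_1|=4$ and $|u_2|=8$,
\[
w(G_2(\HH^6))=\frac{(1+u_1+u_2)^6}{(1+u_1)^2}=1+(u_1^4+u_2^2)+(\text{terms of degree}>16).
\]
\end{corl}

\begin{proof}
Apply Proposition \ref{prop:grass} with $(a,n)=(2,6)$. The formula follows from \eqref{eq:wgrass} and Lemma \ref{lem:halving}, since $\lambda=1+u_1$ when $a=2$.
\end{proof}

\section{The Rosenfeld planes and proofs of the main results}\label{s4}

The argument for $\EVI$ has two stages. We first show that the classes $w_i$ with $0<i<32$ pull back to zero on the flag manifold of $E_7$. We then identify the kernel of this pullback and apply Lemma \ref{lem:first}(b) to the two candidates that remain. Standard facts on root systems and symmetric spaces may be found in \cite{Bourbaki,Helgason}.

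\subsection{Restriction of $\EVI$ to the flag manifold}

Let $E_7$ be the compact simply connected group, with maximal torus $T$. Let $\Gamma\subset\Lambda$ be its root and weight lattices, with the inner product normalized so that roots have norm $2$. Then $[\Lambda:\Gamma]=2$, the norms of elements of $\Gamma$ are even, and those of elements of $\Lambda\setminus\Gamma$ lie in $\frac32+2\Z$.

Fix a root $\theta$. The $126$ roots consist of $\pm\theta$, the $60$ roots orthogonal to $\theta$, which form a system of type $D_6$, and the sets $\Psi$ and $-\Psi$, where
\[
\Psi=\{\alpha:(\alpha,\theta)=1\},\qquad |\Psi|=32.
\]
Let $K=Spin(12)\cdot SU(2)$ be the connected subgroup of maximal rank with root system $D_6\cup\{\pm\theta\}$. Then $\EVI=E_7/K$. It has dimension $64$, and
\[
\chi(\EVI)=\frac{|W(E_7)|}{|W(D_6)|\,|W(A_1)|}=\frac{2903040}{23040\cdot2}=63.
\]
Write $\pi:E_7/T\to\EVI$ for the projection. The first lemma below is a form of the classical identification of the $63$ pairs of roots with the nonzero vectors of $\F^6$.

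\begin{lem}\label{lem:affine}
Reduction modulo $2\Lambda$ maps $\Psi$ bijectively onto a coset of a $5$-dimensional subspace of $\Lambda/2\Lambda$.
\end{lem}

\begin{proof}
The subspace $\Gamma/2\Lambda$ of $\Lambda/2\Lambda$ has dimension $6$. The rule $v\mapsto(v,\theta)\bmod2$ defines a linear functional on it, which takes the value $1$ on $\Psi$. So $\Psi$ maps into an affine hyperplane of $\Gamma/2\Lambda$. This hyperplane has $32$ points, and it suffices to prove injectivity.

Suppose that distinct $\alpha,\beta\in\Psi$ satisfy $\alpha-\beta\in2\Lambda$. Then $(\alpha,\beta)\equiv(\alpha,\alpha)\equiv0\pmod2$. As $\beta\neq\pm\alpha$, this forces $(\alpha,\beta)=0$. But then $(\alpha-\beta)/2$ is an element of $\Lambda$ of norm $1$, and there is no such element.
\end{proof}

\begin{prop}\label{prop:flag}
One has $\pi^*w_i(\EVI)=0$ for $0<i<32$.
\end{prop}

\begin{proof}
The pullback of the tangent bundle to $E_7/T$ is the underlying real bundle of $\bigoplus_{\alpha\in\Psi}L_\alpha$, where $L_\alpha$ is the homogeneous complex line bundle with character $\alpha$ \cite{BH}. The ring $H^*(BT)$ is the polynomial algebra on $H^2(BT)=\Lambda/2\Lambda$. Thus $\pi^*w(\EVI)$ is the image of
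\[
\prod_{\alpha\in\Psi}(1+\bar\alpha)\in H^*(BT),
\]
where $\bar\alpha$ is the class of $\alpha$ modulo $2\Lambda$. By Lemmas \ref{lem:affine} and \ref{lem:dickson}, this product has no component of polynomial degree $j$ with $0<j<16$. Cohomological degree is twice polynomial degree.
\end{proof}

\subsection{The kernel of the restriction and the $Sq^2$-equation}

We use only the following part of Nakagawa's computation \cite{Nakagawa}, which is also reproduced in \cite{H2}. It involves none of the undetermined coefficients.

\begin{thm}[Nakagawa]\label{thm:N}
There is an isomorphism
\[
H^*(\EVI)\cong\F[y_2,y_3,y_{12},y_{16},y_{20}]/J,\qquad |y_i|=i,
\]
where $J$ is generated by $y_3^3$, by $y_2y_{16}+y_3^2y_{12}+y_2^6y_3^2$, and by homogeneous elements of degree at least $19$. Moreover $Sq^1y_2=y_3$ and $Sq^1y_3=0$.
\end{thm}

\begin{lem}\label{lem:kernel}
The kernel of $\pi^*:H^*(\EVI)\to H^*(E_7/T)$ is contained in the ideal $(y_3)$.
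\end{lem}

\begin{proof}
Let $L=Spin(12)\cdot U(1)\subset K$ be the centralizer in $E_7$ of the circle defined by the coroot of $\theta$. The map $\pi$ factors as
\[
E_7/T\longrightarrow E_7/L\longrightarrow E_7/K .
\]
Since $L$ is the centralizer of a torus, both $E_7/L$ and $L/T$ have cell decompositions with only even-dimensional cells \cite{Bott}. The Serre spectral sequence of the first map therefore collapses, and this map is injective on cohomology.

The second map is the unit sphere bundle of the rank-three bundle $\eta=E_7\times_K\mathfrak{su}(2)$. Indeed, $K$ acts transitively on the unit sphere of the ideal $\mathfrak{su}(2)$ of its Lie algebra, with stabilizer $L$. By the Gysin sequence, the kernel on cohomology is the ideal generated by $w_3(\eta)$. This class lies in $H^3(\EVI)=\F\cdot y_3$.
\end{proof}

\begin{prop}\label{prop:EVI}
One has $\ori(\EVI)=5$.
\end{prop}

\begin{proof}
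Write $w_i=w_i(\EVI)$. By Proposition \ref{prop:flag} and Lemma \ref{lem:kernel},
\[
w_i\in y_3\cdot H^{i-3}(\EVI)\qquad(0<i<32).
\]
Theorem \ref{thm:N} shows that $H^1(\EVI)=0$, that $H^5(\EVI)$ is spanned by $y_2y_3$, and that $H^{13}(\EVI)$ is spanned by $y_2^5y_3$. Consequently
\[
w_1=w_2=w_4=0,\qquad w_8=\beta\,y_2y_3^2,\qquad w_{16}=\beta'\,y_2^5y_3^2
\]
for some $\beta,\beta'\in\F$.

We have $Sq^1(y_3^2)=Sq^2(y_3^2)=0$ and $y_3^3=0$. For odd $j$, the Cartan formula therefore gives
\begin{equation}\label{eq:sq2}
Sq^2(y_2^jy_3^2)=Sq^2(y_2^j)\,y_3^2=y_2^{j+1}y_3^2 .
\end{equation}
The class $y_2^2y_3^2$ is nonzero because $J$ is zero in degree $10$. In degree $18$, the ideal $J$ is spanned by multiples of $y_3^3$ and by the second relation of Theorem \ref{thm:N}, which contains the monomial $y_2y_{16}$. Hence $y_2^6y_3^2$ is nonzero too.

By Lemma \ref{lem:first}(a), $w_i=0$ for $0<i<8$. Part (b) gives $Sq^2w_8=0$, and \eqref{eq:sq2} forces $\beta=0$. Part (a) now gives $w_i=0$ for $0<i<16$, so $Sq^2w_{16}=0$, and \eqref{eq:sq2} forces $\beta'=0$. A last application of (a) shows that $w_i=0$ for $0<i<32$.

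Thus $\EVI$ is $5$-orientable. It is not $6$-orientable, by Theorem \ref{thm:H}, since it has dimension $64$ and odd Euler characteristic.
\end{proof}

\subsection{The plane $\EVIII$}

Here a single map from a complex projective space suffices, together with the cohomology of $\EVIII$ through degree $4$.

\begin{prop}\label{prop:EVIII}
One has $\ori(\EVIII)=3$.
\end{prop}

\begin{proof}
There is a homomorphism $SU(9)\to E_8$ with finite kernel under which
\[
\mathfrak e_8\cong\mathfrak{su}(9)\oplus\bigl(\textstyle\bigwedge^3\C^9\bigr)_\R
\]
as real representations; see \cite{AdamsE}. Let $s$ be the image of $\operatorname{diag}(1,-1,\ldots,-1)$, and write $\C^9=A\oplus B$ for the eigenspaces of this matrix, of dimensions $1$ and $8$. The $(-1)$-eigenspace of $s$ on $\mathfrak e_8$ is
\begin{equation}\label{eq:p}
\bigl(\operatorname{Hom}(A,B)\oplus\textstyle\bigwedge^3B\bigr)_\R,
\end{equation}
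of dimension $16+112=128$. So the centralizer $K'$ of $s$, which is connected, has type $D_8$, and $\EVIII=E_8/K'$. Since $S(U(1)\times U(8))$ maps into $K'$, we obtain a map
\[
j:\C P^8=SU(9)/S(U(1)\times U(8))\longrightarrow\EVIII .
\]

The bundle $j^*T\EVIII$ is given by \eqref{eq:p}, where $A$ now denotes the tautological line bundle and $B$ its orthogonal complement. In $K(\C P^8)$ one has $B=9-A$, and hence
\[
\operatorname{Hom}(A,B)=9A^{-1}-1,\qquad \textstyle\bigwedge^3B=84-36A+9A^2-A^3.
\]
Let $h$ generate $H^2(\C P^8)$. The total Stiefel--Whitney class of $A^i$ is $1+h$ for odd $i$ and $1$ for even $i$. Thus
\begin{equation}\label{eq:jw}
j^*w(\EVIII)=(1+h)^{9-36-1}=(1+h^4)^{-7}=1+h^4+\cdots .
\end{equation}
In particular $w_8(\EVIII)\neq0$.

It remains to prove that $j^*$ is injective in degrees at most $4$. Identify roots with coroots. The group $\pi_2(\EVIII)\cong\pi_1(K')$ is the quotient of the $E_8$ root lattice by the $D_8$ root lattice. It has order $2$ and is generated by any root taking the value $-1$ on $s$. The circle $\operatorname{diag}(z,z^{-1},1,\ldots,1)$ generates $\pi_1(S(U(1)\times U(8)))$ and corresponds to such a root. So $j$ is surjective on $\pi_2$.

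The groups $K'$ and $E_8$ are simple and simply laced, so a common root subgroup $SU(2)$ generates $\pi_3$ of both. Also $\pi_4(E_8)=0$; see \cite{Bott,BS}. The homotopy exact sequence gives
\[
\pi_1(\EVIII)=\pi_3(\EVIII)=\pi_4(\EVIII)=0.
\]
Through degree $4$, the cohomology of $\EVIII$ is therefore that of $K(\Z/2,2)$. In particular $H^2(\EVIII)$ and $H^4(\EVIII)$ are spanned by a class $y$ and by $y^2$, respectively, and $j^*y=h$. Thus $j^*$ is injective in degrees $2$ and $4$. This is all that is needed: \eqref{eq:jw} gives $w_2=w_4=0$, we have $w_1=0$ by simple connectivity, and Lemma \ref{lem:first}(a) then shows that $w_i=0$ for $0<i<8$.
\end{proof}

\subsection{Completion of the proofs}

Theorem \ref{thm:examples} is the combination of Corollary \ref{cor:32} with Propositions \ref{prop:EVI} and \ref{prop:EVIII}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Theorem \ref{thm:H}. For $k=0,\ldots,5$, let $M_k$ be, in this order,
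\[
\R P^2,\quad\C P^2,\quad\HH P^2,\quad\OO P^2,\quad G_2(\HH^6),\quad\EVI .
\]
Then $M_k$ is $k$-orientable, has dimension $2^{k+1}$, and has odd Euler characteristic. By \eqref{eq:product}, its $r$-fold Cartesian power is an example of dimension $2^{k+1}r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:skk}]
For odd $n$, it is shown in \cite{HSV} that $\mathrm{SKK}_n^{\mathrm{Or}_k}\to\Omega_n^{\mathrm{Or}_k}$ is an isomorphism if some $k$-orientable $(n+1)$-manifold has odd Euler characteristic. It is also shown there that this map is a split surjection with kernel $\Z/2$ if $2^{k+1}\nmid n+1$. By Theorem \ref{thm:main}, these two cases are exhaustive for $k=4,5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The space $M$ is a product of irreducible simply connected compact symmetric spaces, each of odd Euler characteristic. By \eqref{eq:product} we may assume that $M=G/K$ is irreducible. Its Euler characteristic is zero unless $G$ and $K$ have the same rank, and in that case it is $|W(G)|/|W(K)|$.

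We go through Cartan's list \cite{Helgason}. Oriented real Grassmannians, including spheres, are double covers and have even Euler characteristic. The spaces $Sp(n)/U(n)$ and $SO(2n)/U(n)$ have Euler characteristics $2^n$ and $2^{n-1}$, which are even whenever the space is not a point. The values for the exceptional spaces of equal rank are as follows.
\begin{center}
\small
\begin{tabular}{ccccccccccc}
\toprule
Type & G & FI & FII & EII & EIII & EV & EVI & EVII & EVIII & EIX\\
\midrule
$\chi$ & $3$ & $12$ & $3$ & $36$ & $27$ & $72$ & $63$ & $56$ & $135$ & $120$\\
\bottomrule
\end{tabular}
\end{center}
So $M$ is a complex or quaternionic Grassmannian with $\binom na$ odd, or is of type G, FII, EIII, EVI or EVIII.

Types G and FII have dimensions $8$ and $16$, so they are not $4$-orientable by Theorem \ref{thm:H}. One has $\ori(\EIII)=2$ by \cite{H2}. The remaining cases are decided by Propositions \ref{prop:grass}, \ref{prop:EVI} and \ref{prop:EVIII}.
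\end{proof}

\section{Unoriented bordism, hit classes, and the obstruction to high connectivity}\label{s5}

We now consider an arbitrary manifold in the least dimension allowed by Theorem \ref{thm:H}. Throughout this section $m=2^k$, and $M$ is a connected $k$-orientable manifold of dimension $2m$. Its Wu classes vanish in degrees $0<i<m$ by hypothesis, and in degrees $i>m$ by instability. Hence
\begin{equation}\label{eq:min}
v(M)=1+v_m,\qquad w_m(M)=v_m,\qquad w_{2m}(M)=v_m^2,\qquad \chi(M)\equiv\langle w_m(M)^2,[M]\rangle\pmod2 .
\end{equation}

\subsection{The bordism class}

\begin{prop}\label{prop:bordism}
In the unoriented bordism ring one has $[M]=\chi(M)\,[\R P^2]^m$. In particular,
\[
[G_2(\HH^6)]=[\R P^2]^{16},\qquad[\EVI]=[\R P^2]^{32}.
\]
\end{prop}

\begin{proof}
The only Stiefel--Whitney numbers of $M$ that can be nonzero are $w_m^2$ and $w_{2m}$. By \eqref{eq:min}, both equal $\chi(M)$ modulo $2$.

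For any manifold $X$, expand a Stiefel--Whitney number of $X\times X$ by the product formula. Terms exchanged by the two factors cancel. So the number $w_{i_1}\cdots w_{i_r}[X\times X]$ is zero if some $i_t$ is odd, and otherwise equals $w_{i_1/2}\cdots w_{i_r/2}[X]$; compare \cite{Milnor}. Apply this halving rule $k$ times, and use $w_1^2[\R P^2]=w_2[\R P^2]=1$. It follows that the nonzero numbers of $(\R P^2)^m$ are exactly $w_m^2$ and $w_{2m}$. Stiefel--Whitney numbers determine the bordism class \cite{Thom}.
\end{proof}

Thus Question \ref{ques} asks precisely whether $(\R P^2)^{2^k}$ is cobordant to a $k$-orientable manifold.

\subsection{Hit classes and fourth powers}

We use Adams' factorization of $Sq^{2^k}$ through secondary operations \cite[Theorem 4.6.1]{Adams} in the following form. Let $k\geq4$, and let $u$ be a cohomology class with $Sq^{2^i}u=0$ for $0\leq i<k$. Then
\begin{equation}\label{eq:adams}
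Sq^{2^k}u=\sum_t a_tz_t
\end{equation}
for some cohomology classes $z_t$ of the same space and some $a_t\in\mathscr A$ with $0<\deg a_t<2^k$.

\begin{thm}\label{thm:fourth}
Let $k\geq4$. Suppose that $TM\cong f^*\xi$ for a map $f:M\to B$ to a finite complex and a bundle $\xi$ with $w_i(\xi)=0$ for $0<i<m$. Then there is a class $z\in H^{m/2}(B)$ such that
\[
\chi(M)\equiv\langle f^*(z)^4,[M]\rangle\pmod2 .
\]
In particular, taking $B=M$, if $\chi(M)$ is odd then some class in $H^{m/2}(M)$ has nonzero fourth power.
\end{thm}

\begin{proof}
Let $U$ be the Thom class of $\xi$. Since $Sq^iU=w_i(\xi)U$, every operation of positive degree less than $m$ annihilates $U$. By the Cartan formula, such an operation $a$ satisfies $a(\varphi U)=a(\varphi)U$ for all $\varphi\in H^*(B)$. Apply \eqref{eq:adams} to $U$ and use the Thom isomorphism. This shows that $w_m(\xi)$ is hit by operations of degree less than $m$. As the squares $Sq^{2^l}$ generate $\mathscr A$, we may write
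\[
w_m(\xi)=\sum_{l=0}^{k-1}Sq^{2^l}z_l,\qquad z_l\in H^{m-2^l}(B).
\]
Squaring doubles each operation, so
\[
w_m(M)^2=\sum_{l=0}^{k-1}Sq^{2^{l+1}}\bigl(f^*(z_l)^2\bigr).
\]
For $l\leq k-2$, the corresponding term evaluates to zero on $[M]$ by \eqref{eq:wu}, because $v_{2^{l+1}}(M)=0$. For $l=k-1$, the class $f^*(z_l)^2$ has degree $m$, so the term equals $f^*(z_{k-1})^4$. Put $z=z_{k-1}$ and apply \eqref{eq:min}.
\end{proof}

For $G_2(\HH^6)$, Corollary \ref{cor:32} gives $w_{16}=Sq^8(u_1^2+u_2)$, so one may take $z=u_1^2+u_2$. The final corollary shows that cohomology in this degree is unavoidable.

\begin{corl}\label{cor:8}
If the tangent bundle of a $32$-manifold $M$ is trivial over the $8$-skeleton, then $\chi(M)$ is even. In particular, every $8$-connected $32$-manifold has even Euler characteristic.
\end{corl}

\begin{proof}
We may assume that $M$ is connected. The tangent bundle descends to a bundle $\xi$ over $B=M/M^{(8)}$, and $H^i(B)=0$ for $0<i\leq8$. By Lemma \ref{lem:first}(a), $w_i(\xi)=0$ for $0<i<16$. Theorem \ref{thm:fourth} applies with $k=4$, and its class $z$ lies in $H^8(B)=0$.
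\end{proof}

Triviality over the $8$-skeleton implies $4$-orientability, so Theorem \ref{thm:H} gives the same divisibility by $32$ for both conditions. Corollaries \ref{cor:32} and \ref{cor:8} show that the two conditions nevertheless behave differently: dimension $32$ is attained under the weaker one and not under the stronger one.

\begin{thebibliography}{99}

\bibitem{Adams}
J. F. Adams, \textit{On the non-existence of elements of Hopf invariant one}, Annals of Mathematics \textbf{72} (1960), 20--104.

\bibitem{AdamsE}
J. F. Adams, \textit{Lectures on Exceptional Lie Groups}, University of Chicago Press, Chicago, 1996.

\bibitem{BK}
V. Bart\'ik and J. Korba\v s, \textit{Stiefel--Whitney characteristic classes and parallelizability of Grassmann manifolds}, Rendiconti del Circolo Matematico di Palermo (2), Suppl. \textbf{6} (1984), 19--29.

\bibitem{BH}
A. Borel and F. Hirzebruch, \textit{Characteristic classes and homogeneous spaces, I}, American Journal of Mathematics \textbf{80} (1958), 458--538.

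\bibitem{Bott}
R. Bott, \textit{An application of the Morse theory to the topology of Lie groups}, Bulletin de la Soci\'et\'e Math\'ematique de France \textbf{84} (1956), 251--281.

\bibitem{BS}
R. Bott and H. Samelson, \textit{Applications of the theory of Morse to symmetric spaces}, American Journal of Mathematics \textbf{80} (1958), 964--1029.

\bibitem{Bourbaki}
N. Bourbaki, \textit{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{BP}
E. H. Brown and F. P. Peterson, \textit{Relations among characteristic classes, I}, Topology \textbf{3} (1964), suppl. 1, 39--52.

\bibitem{Dickson}
L. E. Dickson, \textit{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Transactions of the American Mathematical Society \textbf{12} (1911), 75--98.

\bibitem{HHP}
J.-C. Hausmann, T. Holm and V. Puppe, \textit{Conjugation spaces}, Algebraic \& Geometric Topology \textbf{5} (2005), 923--964.

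\bibitem{Helgason}
S. Helgason, \textit{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, New York, 1978.

\bibitem{H1}
R. S. Hoekzema, \textit{Manifolds with odd Euler characteristic and higher orientability}, International Mathematics Research Notices, article rny154; arXiv:1704.06607.

\bibitem{H2}
R. S. Hoekzema, \textit{Orientability of high-dimensional manifolds with odd Euler characteristic}, arXiv:2007.05451.

\bibitem{HSV}
R. S. Hoekzema, L. Stehouwer and S. Vesel\'a, \textit{SKK groups of manifolds and non-unitary invertible TQFTs}, arXiv:2504.07917.

\bibitem{Kameko}
M. Kameko, \textit{Products of projective spaces as Steenrod modules}, Ph.D. thesis, The Johns Hopkins University, 1990.

\bibitem{Massey}
W. S. Massey, \textit{On the Stiefel--Whitney classes of a manifold}, American Journal of Mathematics \textbf{82} (1960), 92--102.

\bibitem{Milnor}
J. Milnor, \textit{On the Stiefel--Whitney numbers of complex manifolds and of spin manifolds}, Topology \textbf{3} (1965), 223--230.

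\bibitem{MS}
J. Milnor and J. Stasheff, \textit{Characteristic Classes}, Annals of Mathematics Studies, vol. 76, Princeton University Press, Princeton, 1974.

\bibitem{Nakagawa}
M. Nakagawa, \textit{The mod $2$ cohomology ring of the symmetric space EVI}, Journal of Mathematics of Kyoto University \textbf{41} (2001), 535--556.

\bibitem{Phuc}
\DJ. V. Ph\'uc, \textit{Geometric realization via unoriented bordism and a counterexample to Singer's conjecture for the sixth algebraic transfer}, arXiv:2509.09455.

\bibitem{Thom}
R. Thom, \textit{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Commentarii Mathematici Helvetici \textbf{28} (1954), 17--86.

\end{thebibliography}
\end{document}
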